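\documentclass[11pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{corollary}{Corollary}
\newcommand{\bp}{\noindent\emph{Proof: }}
\newcommand{\ep}{\hfill$\blacksquare$\medskip}
\newcommand{\Poly}{\mathcal{P}}
\newcommand{\Cone}{\mathcal{K}}
\newcommand{\xml}{\widehat{x}}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{Guessing and Rounding: Polytope Structure and\\ LP Decoding down to Expansion One Half}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Dimakis, Gohari and Wainwright showed that, for codes with expansion $\delta>1/2$, linear programming (LP) decoding with bit guessing finds the maximum likelihood (ML) codeword in polynomial time if only polynomially many pseudocodewords are more likely than it. We show that only pseudocodewords at linear distance from the ML codeword need to be counted. If there are $M$ of them, then $O(M+1)$ linear programs suffice deterministically, and $O(M^\theta+1)$ suffice with randomization, for an explicit $\theta<1$. Under standard complexity assumptions, this guarantee extends neither to $\delta<1/2$ nor, in polynomial time, to super-polynomial $M$.

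The main tool is an inequality showing that the mass of a pseudocodeword is spread over many coordinates. It implies that LP decoding corrects a constant fraction of errors whenever $\delta>1/2$, which answers a question of Viderman. It also gives a linear-time decoder for Tanner codes of inner distance $d_0$ whenever $\delta d_0>1$, as conjectured by Cheng, Ouyang, Shangguan and Shen. We further prove that every LDPC family of positive design rate has super-polynomially many pseudocodewords of sublinear weight, and exponentially many if it is an expander family. This answers a question of Dimakis, Gohari and Wainwright.
\end{abstract}

\section{Introduction}

The LP decoder of Feldman, Wainwright and Karger~\cite{FWK} decodes a low-density parity check (LDPC) code by maximizing the likelihood over a polytope that contains all the codewords. It misses the ML codeword exactly when a fractional vertex of this polytope, called a pseudocodeword, is more likely. One can try to recover by fixing some bits and solving the program again. This paper asks which pseudocodewords are real obstacles to such a strategy, and how many of them can be tolerated in polynomial time.

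\subsection{Background and previous work}

Consider a code of length $n$ in which every set of at most $\alpha n$ bits expands by a factor $\delta>1/2$ (Definition~\ref{def:exp}). Suppose that $M_0$ pseudocodewords are more likely than the ML codeword and share an active inequality with it. Dimakis, Gohari and Wainwright~\cite[Theorem 2]{DGW} proved that trying all values of $k$ random bits finds the ML codeword with probability at least $1-M_0(1-\alpha)^k$. This takes about $M_0^{1/\log_2(1/(1-\alpha))}$ linear programs. Draper, Yedidia and Wang~\cite{DYW} added integer constraints adaptively. Lindgren, Dimakis and Klivans~\cite{LDK} proved that best-first branch-and-bound solves any binary integer program with a number of linear programs linear in the number of fractional vertices above the optimum.

These bounds charge for pseudocodewords regardless of their weight. Koetter and Vontobel~\cite{KV,VK} showed that regular codes have pseudocodewords of sublinear weight on the additive white Gaussian noise (AWGN) channel. Plain LP decoding therefore has no error exponent there, although it acquires one on good expanders if the likelihoods are truncated~\cite{FKV}. The paper~\cite{DGW} ends by asking which code families have super-polynomially many such pseudocodewords.

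A second line of work concerns the expansion needed to correct a constant fraction of adversarial errors. Bit flipping needs $\delta>3/4$~\cite{SS}. LP decoding is known to work for $\delta>2/3$~\cite{FMSSW,VidLP}, and Viderman's linear-time algorithm for $\delta>2/3-1/(6d_v)$, where $d_v$ is the bit degree~\cite{VidLin}. At $\delta=1/2$ the minimum distance can be two, and Viderman~\cite{VidLP} asked whether $\delta>1/2$ suffices for polynomial-time decoding. For Tanner codes of inner distance $d_0$, Cheng, Ouyang, Shangguan and Shen~\cite{COSS} proved that $\delta d_0>3$ suffices for linear-time decoding and that $\delta d_0>1$ is necessary. They conjectured that $\delta d_0>1$ is sufficient. Zhou and Guo~\cite{ZG} proved sufficiency when $\delta d_0>2$, and when $\delta>d_0/(2d_0-1)$.

\subsection{Our contributions}

Our main result, Theorem~\ref{thm:main}, improves the guarantee of~\cite{DGW} under the same hypothesis $\delta>1/2$. First, it replaces $M_0$ by the number $M$ of those pseudocodewords that are also at linear distance from the ML codeword. All pseudocodewords of sublinear weight drop out of the count. Second, it lowers the exponent to
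\begin{equation}\label{eq:theta}
\theta=\frac{1}{1+\log_2\frac{1}{1-\alpha}},
\end{equation}
which is below both the exponent of~\cite{DGW} and the exponent one of~\cite{LDK}. Theorem~\ref{thm:hard} shows that, under standard assumptions, the threshold $1/2$ cannot be lowered and a polynomial bound on $M$ is needed.

The algorithm rounds each LP solution and corrects the remaining errors. To cover all $\delta>1/2$, it needs a positive answer to Viderman's question. Theorem~\ref{thm:errors} gives this answer for the LP decoder itself, and also proves the conjecture of~\cite{COSS}.

Theorem~\ref{thm:count} shows that the discarded pseudocodewords are numerous in every family of positive design rate, which answers the question of~\cite{DGW}. As a consequence, on the AWGN channel at high signal-to-noise ratio, our count $M$ vanishes except with exponentially small probability, whereas $M_0$ is super-polynomial with a probability that is not exponentially small.

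Section~\ref{sec:back} fixes notation, and Section~\ref{sec:struct} contains the two structural theorems. Section~\ref{sec:dec} presents and analyzes the decoder. Section~\ref{sec:hard} proves the lower bounds, and Section~\ref{sec:concl} lists what remains open.

\section{Background}\label{sec:back}

\subsection{Factor graphs and expansion}

A code is given by a bipartite graph with $n$ bits and $m$ parity checks. We write $N(\cdot)$ for neighborhoods. The constants $d_v$ and $d_c\ge2$ are upper bounds on the bit and check degrees; regularity is not required. The design rate is $1-m/n$.

\begin{definition}\label{def:exp}
For $\alpha,\delta\in(0,1)$, the graph is an $(\alpha,\delta)$-expander if $|N(S)|\ge\delta d_v|S|$ for every set $S$ of at most $\alpha n$ bits.
\end{definition}

In Section~\ref{sec:spread} only, we allow general Tanner codes. There, check $a$ requires $x_{N(a)}$ to lie in a binary code $C_a$ of minimum distance at least $d_0$, where $2\le d_0\le d_c$. Parity checks have $d_0=2$.

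\subsection{Decoding via linear programming}

Let $Q_a$ be the convex hull of the words allowed by check $a$. The relaxed polytope is
\[
\Poly=\{x\in[0,1]^n: x_{N(a)}\in Q_a\text{ for all }a\}.
\]
For parity checks it is described~\cite{FWK} by $0\le x_i\le1$ together with
\[
\sum_{i\in A}(1-x_i)+\sum_{i\in N(a)\setminus A}x_i\ge1\qquad(A\subseteq N(a),\ |A|\text{ odd}).
\]
Following~\cite{DGW}, we call the vertices of $\Poly$ pseudocodewords. The integral ones are the codewords. Given $\gamma\in\mathbb R^n$, the likelihood of $x$ is $\ip{\gamma}{x}$. LP decoding maximizes it over $\Poly$, and the ML codeword $\xml$ maximizes it over the code. Ties are broken lexicographically throughout, so the vertices are totally ordered by likelihood.

The inequalities that are tight at $0$ define the fundamental cone
\[
\Cone=\Big\{\omega\ge0:\ \omega_i\le\sum_{j\in N(a)\setminus\{i\}}\omega_j\ \text{ for all $a$ and all }i\in N(a)\Big\}.
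\]
This cone is generated by the \emph{neighbors of $0$}, meaning the vertices joined to $0$ by an edge of $\Poly$. The (AWGN) \emph{weight} of a nonzero $\omega\ge0$ is $\|\omega\|_1^2/\|\omega\|_2^2$. It is at most the size of the support, and it is at least $\|\omega\|_1$ when $\omega\in[0,1]^n$.

We use the following fact, which is essentially~\cite[Proposition 1]{DGW}.

\begin{lemma}\label{lem:supp}
In an $(\alpha,\delta)$-expander code with $\delta>1/2$, every fractional pseudocodeword has more than $\alpha n$ fractional coordinates, and every nonzero $\omega\in\Cone$ has more than $\alpha n$ nonzero coordinates.
\end{lemma}

\bp Let $S$ be the set of coordinates in question. No check meets $S$ exactly once. In the first case this is because two even-weight words cannot differ in one place, and in the second it follows from the definition of $\Cone$. Hence $|N(S)|\le d_v|S|/2$, which forces $|S|>\alpha n$. \ep

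\section{Structure of the relaxed polytope}\label{sec:struct}

We first show that a pseudocodeword cannot put half of its mass on a small fraction of the bits. We then show that many pseudocodewords nevertheless have small AWGN weight.

\subsection{Spreading of mass and correction of errors}\label{sec:spread}

\begin{theorem}\label{thm:errors}
Consider a Tanner code on an $(\alpha,\delta)$-expander with $\rho:=\delta d_0>1$. Let $t$ be the least integer with $\rho^t>2$, and set
\begin{equation}\label{eq:eps}
\eps=\alpha\, d_c^{\,1-t}.
\end{equation}
Suppose that $r\in\{0,1\}^n$ differs from a codeword $c$ in at most $\eps n$ positions. Then:
\begin{enumerate}
\item[(a)] $c$ is the unique minimizer of $\|x-r\|_1$ over $\Poly$; that is, LP decoding corrects $\eps n$ errors;
\item[(b)] a deterministic algorithm finds $c$ from $r$ in $O(n)$ time.
\end{enumerate}
\end{theorem}

The proof compares the largest entries of a vector at successive scales. Related comparisons are used for expander-based compressed sensing~\cite{BGIKS} and Euclidean sections~\cite{GLR}. For $\omega\in\mathbb R_{\ge0}^n$, let $F(k)$ be the sum of its $k$ largest entries, with $F(k)=\|\omega\|_1$ for $k\ge n$. Define
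\[
v_a=\max\Big\{0,\ d_0\max_{i\in N(a)}\omega_i-\sum_{i\in N(a)}\omega_i\Big\}.
\]
For parity checks, $v=0$ exactly when $\omega\in\Cone$.

\begin{lemma}\label{lem:spread}
For every integer $k\le\alpha n$, we have $\rho F(k)\le F(d_ck)+\sqrt k\,\|v\|_2$.
\end{lemma}

\bp Let $S$ index the $k$ largest entries. For $a\in N(S)$, put $\mu_a=\max_{i\in N(a)\cap S}\omega_i$. Applying expansion to each level set gives
\[
\sum_{a\in N(S)}\mu_a=\int_0^\infty\big|N(\{i\in S:\omega_i>\tau\})\big|\,d\tau\ \ge\ \delta d_vF(k).
\]
On the other hand,
\[
d_0\sum_{a\in N(S)}\mu_a\le\sum_{a\in N(S)}\sum_{i\in N(a)}\omega_i+\sum_{a\in N(S)}v_a .
\]
The double sum has at most $d_cd_vk$ terms, and each bit occurs in it at most $d_v$ times. It is therefore at most $d_vF(d_ck)$. The last sum is at most $\sqrt{d_vk}\,\|v\|_2$ by Cauchy--Schwarz. Dividing by $d_v$ proves the claim. \ep

Next we allow points outside $\Poly$. Let $D(x)=\sum_a\dist(x_{N(a)},Q_a)^2$, with Euclidean distances, and put
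\[
\kappa=1-2\rho^{-t}>0,\qquad K=4t\,d_c^{\,1+t/2}.
\]

\begin{lemma}\label{lem:robust}
If $r\in\{0,1\}^n$ differs from the codeword $c$ in $k\le\eps n$ positions, then every $x\in[0,1]^n$ satisfies
\[
\kappa\|x-c\|_1\le\|x-r\|_1-k+K\sqrt{kD(x)}.
\]
\end{lemma}

\bp Put $\omega_i=|x_i-c_i|$. For $i\in N(a)$, the function $d_0\omega_i-\sum_{j\in N(a)}\omega_j$ is affine in $x_{N(a)}$ on the cube, with gradient of norm at most $d_0+\sqrt{d_c}\le2d_c$. It is nonpositive on $C_a$, by the minimum distance of $C_a$, and hence on $Q_a$. Thus $\|v\|_2\le2d_c\sqrt{D(x)}$.

Since $d_c^{t-1}k\le\alpha n$, we may apply Lemma~\ref{lem:spread} at the sizes $k,d_ck,\dots,d_c^{t-1}k$. Chaining these inequalities yields
\[
F(k)\le\rho^{-t}\|\omega\|_1+t\,d_c^{\,t/2}\sqrt k\,\|v\|_2\le\rho^{-t}\|\omega\|_1+\tfrac K2\sqrt{kD(x)}.
\]
Finally,
\[
\|x-r\|_1=k+\|\omega\|_1-2\sum_{i:\,r_i\ne c_i}\omega_i\ \ge\ k+\|\omega\|_1-2F(k).
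\]
Combining the last two displays completes the proof. \ep

\noindent\emph{Proof of Theorem~\ref{thm:errors}:} Let $k=\|r-c\|_1$. If $x\in\Poly$ and $x\ne c$, then $D(x)=0$, and Lemma~\ref{lem:robust} gives $\|x-r\|_1>k$. This proves (a).

For (b), we describe a round that halves the number of errors in time $O(k)$. Fix a rational $\lambda\in(0,1)$ with $\lambda+2K\sqrt\lambda\le\kappa/4$, and let $J=\lceil d_v/(2\lambda^2)\rceil$. These constants do not depend on $n$. Define
\[
\Phi(x)=\lambda\sum_i\big(r_i+(1-2r_i)x_i\big)+\tfrac12D(x).
\]
On the cube, the first term equals $\lambda\|x-r\|_1$. The function $\Phi$ is convex, and
\[
\nabla_i\Phi(x)=\lambda(1-2r_i)+\sum_{a\in N(i)}\big(x_{N(a)}-\Pi_a x_{N(a)}\big)_i,
\]
where $\Pi_a$ is the projection onto $Q_a$. This gradient is $d_v$-Lipschitz.

Start at $x^0=r$, and let $x^{j+1}$ be the projection of $x^j-\nabla\Phi(x^j)/d_v$ onto the cube. The standard inequality for a projected gradient step~\cite[Lemma 2.3]{BT} states that
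\[
\Phi(x^{j+1})\le\Phi(y)+\frac{d_v}2\big(\|x^j-y\|_2^2-\|x^{j+1}-y\|_2^2\big)\qquad\text{for all }y\in[0,1]^n.
\]
Taking $y=x^j$ shows that $\Phi(x^j)$ is nonincreasing. Taking $y=c$ and summing over $j<J$ then gives
\[
\Phi(x^J)\le\Phi(c)+\frac{d_vk}{2J}\le\lambda k+\lambda^2k .
\]
Hence $\|x^J-r\|_1-k\le\lambda k$ and $D(x^J)\le4\lambda k$. By Lemma~\ref{lem:robust} and the choice of $\lambda$, we get $\|x^J-c\|_1\le k/4$. Rounding $x^J$ to a nearest binary word therefore leaves at most $k/2$ errors. This word replaces $r$, and the round ends.

It remains to bound the time. Let $U$ be the set of checks violated by $r$, so that $|U|\le d_vk$. Suppose that no check adjacent to bit $i$ is in $U$, and that $x^j=r$ on all bits of these checks and at $i$. Then $\nabla_i\Phi(x^j)=\lambda(1-2r_i)$, and the projection keeps $x^{j+1}_i=r_i$. By induction, $x^j-r$ is supported within graph distance $2j$ of $U$. So a round touches only $O(k)$ nodes.

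Each number computed is a rational determined by a neighborhood of bounded radius. These numbers range over a fixed finite set, so each update takes constant time. We build a list of the violated checks once, in time $O(n)$, and update it whenever a bit flips. The algorithm stops when the list is empty, at which point $r=c$ by (a). The total time is $O(n+k+k/2+\cdots)=O(n)$. \ep

\noindent\textbf{Remark:} The condition $\delta d_0>1$ cannot be weakened, since at $\delta d_0=1$ the minimum distance can be constant~\cite{VidLin,COSS}. For $\delta d_0>2$ we have $t=1$ and $\eps=\alpha$, as in the first theorem of~\cite{ZG}. For parity checks with large $\delta$, the earlier radii can be better than~\eqref{eq:eps}. The new content is the range of $\delta$.

\subsection{The number of pseudocodewords of sublinear weight}

From now on all checks are parity checks. Fix $R\in(0,1)$ and put
\[
s=1+\frac R4,\qquad\Delta=d_vd_c,\qquad\beta=\frac{\log s}{\log(s\Delta)},\qquad W=\frac{16}R\,n^{1-\beta}.
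\]
Note that $0<\beta<1/3$. Call a nonzero pseudocodeword \emph{light} if its weight is at most $W$.

\begin{theorem}\label{thm:count}
Suppose that the design rate is at least $R$.
\begin{enumerate}
\item[(a)] If the graph is an $(\alpha,\delta)$-expander with $\delta>1/2$, then at least $(1-\alpha)^{-\lfloor Rn/2\rfloor}$ neighbors of $0$ are light.
\item[(b)] With no assumption on expansion, there are at least $\exp(\Omega(n^{1/3}))$ light pseudocodewords.
\end{enumerate}
\end{theorem}

We show that light pseudocodewords survive the deletion of any $Rn/2$ bits. Deletion destroys regularity, so the canonical completion of~\cite{KV}, which splits a value equally at each check, has to be modified. We split in proportion to effective conductances. The recursion that defines them is of the kind used in the study of matchings~\cite{BLS}.

For a set $T$ of bits, say that a bit $r$ is \emph{good for $T$} if some $\omega\in\Cone$ vanishes on $T$ and satisfies $\omega_r=1$ and $\|\omega\|_1^2\le W$.

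\begin{lemma}\label{lem:good}
If the design rate is at least $R$ and $|T|\le Rn/2$, then at least $Rn/8$ bits are good for $T$.
\end{lemma}

\bp Delete the bits of $T$ and work in the remaining graph, which has $n'\ge(1-R/2)n$ bits. Vectors in its cone, extended by zeros, lie in $\Cone$.

\emph{Choice of the root.} Fix $\eta>0$. By Brouwer's theorem, there are numbers $p_{ja}\in(0,1]$ and $q_{aj}>0$, indexed by the edges, such that
\[
\frac1{q_{aj}}=\eta+\sum_{i\in N(a)\setminus\{j\}}p_{ia},\qquad
\frac1{p_{ja}}=1+s\sum_{b\in N(j)\setminus\{a\}}q_{bj}.
\]
Define $g_j\in(0,1]$ by $1/g_j=1+s\sum_{b\in N(j)}q_{bj}$. Then
\[
1-g_j=\sum_{a\in N(j)}\frac{s\,p_{ja}q_{aj}}{1+s\,p_{ja}q_{aj}}
\le s\sum_{a\in N(j)}\frac{p_{ja}q_{aj}}{1+p_{ja}q_{aj}}
=s\sum_{a\in N(j)}\frac{p_{ja}}{\eta+\sum_{i\in N(a)}p_{ia}}.
\]
When we sum over $j$, each check contributes at most $s$ to the right side. Hence $\sum_jg_j\ge n'-sm\ge Rn/4$, and at least $Rn/8$ bits $r$ have $g_r\ge R/8$. Along some sequence $\eta\to0$, the set of these bits is constant. Fix a bit $r$ in this set.

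\emph{Values on the tree.} Consider the tree of non-backtracking walks from $r$. The depth of a copy of a bit is the number of checks between it and the root. Give the root value $1$. If a copy of check $a$ has as its parent a copy of $j$ with value $u$, give each child $i$ the value $u\,q_{aj}p_{ia}$. The children's values then sum to $u-u\eta q_{aj}$.

Charge $s^hu^2$ to a bit copy of depth $h$ and value $u$, and charge $s^{h+1}\eta(uq_{aj})^2$ to each check copy directly below it. We claim that the subtree rooted at such a check copy has total charge at most $s^{h+1}u^2q_{aj}$. We also claim that the subtree rooted at a copy of $i$ with parent $a$, depth $h$ and value $u$ has total charge at most $s^hu^2/p_{ia}$. Both claims follow by induction on the height of a finite truncation, from the identities
\[
\eta q_{aj}^2+\sum_{i\in N(a)\setminus\{j\}}\frac{(q_{aj}p_{ia})^2}{p_{ia}}=q_{aj},\qquad
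1+s\sum_{b\in N(i)\setminus\{a\}}q_{bi}=\frac1{p_{ia}}.
\]
In the same way, the whole tree has charge at most $1/g_r\le8/R$. In particular, the deficit $u\eta q_{aj}$ at any check copy is at most $\sqrt{8\eta/R}$.

\emph{Projection to the graph.} Let $\omega_i^\eta\in[0,1]$ be the supremum of the values of the copies of $i$, or $0$ if there are none. At each check copy, every child has value at most that of the parent, and the parent's value is the sum of the children's values plus the deficit. So $\omega^\eta$ satisfies the cone inequalities up to an error $\sqrt{8\eta/R}$.

Let $h(i)$ be the least depth of a copy of $i$. A limit point $\omega$ as $\eta\to0$ lies in the cone, and it satisfies
\[
\omega_r=1,\qquad\sum_is^{h(i)}\omega_i^2\le8/R,
\]
where sums run over the component of $r$. Put $H=\lfloor\log n/\log(s\Delta)\rfloor$. At most $\Delta^H$ bits have $h(i)\le H$, so Cauchy--Schwarz gives
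\[
\|\omega\|_1^2\le\frac8R\sum_is^{-h(i)}\le\frac8R\big(\Delta^H+ns^{-H-1}\big)\le W.
\]
Thus $r$ is good for $T$. \ep

The second ingredient is the union bound of~\cite{DGW}, read in the opposite direction.

\begin{lemma}\label{lem:hit}
Let $\mathcal F$ be a family of vectors, each with at least $\sigma$ nonzero coordinates. If every set of at most $k$ bits has a member of $\mathcal F$ vanishing on it, then $|\mathcal F|\ge(1-\sigma/n)^{-k}$.
\end{lemma}

\bp Sample $k$ bits uniformly and independently. The expected number of members that vanish on the sample is at least $1$ and at most $|\mathcal F|(1-\sigma/n)^k$. \ep

\noindent\emph{Proof of Theorem~\ref{thm:count}:} Let $|T|\le Rn/2$, and take a vector $\omega$ from Lemma~\ref{lem:good}. Since $\|\omega\|_2\ge1$, its weight is at most $W$. Write $\omega$ as a positive combination of neighbors of $0$; all of them vanish on $T$. On this combination the $\ell_1$ norm is additive and the $\ell_2$ norm is subadditive, so one of these neighbors is light. Part (a) now follows from Lemmas~\ref{lem:supp} and~\ref{lem:hit}.

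For (b), let $\sigma=\lfloor n^{1/3}\rfloor$. Greedily choose nonzero pseudocodewords with supports of size at most $\sigma$, so that no two supports intersect or share a check.

Suppose that we find $\sigma$ of them. The face of $\Poly$ on which all other bits vanish is the product of the corresponding faces for the individual supports. Hence all $2^\sigma-1$ nonempty subset sums are vertices. Their weights are at most $\sigma^2\le W$.

Otherwise, let $T_0$ consist of the chosen supports and all bits that share a check with them. For large $n$ we have $|T_0|\le\sigma^2\Delta\le Rn/4$. By maximality, every nonzero pseudocodeword that vanishes on $T_0$ has support larger than $\sigma$. Apply Lemma~\ref{lem:hit} with $k=\lfloor Rn/4\rfloor$ to the light pseudocodewords vanishing on $T_0$. There are at least $e^{\sigma k/n}=\exp(\Omega(n^{1/3}))$ of them. \ep

\section{Improved LP decoding}\label{sec:dec}

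Throughout this section the code is an $(\alpha,\delta)$-expander with $\delta>1/2$, and $\eps$ is given by~\eqref{eq:eps} with $d_0=2$.

\subsection{Guessing and rounding}

By Theorem~\ref{thm:errors}, a pseudocodeword close to $\xml$ already determines $\xml$. So the search can stop as soon as it meets one, and need not eliminate it. We combine this observation with the best-first search of~\cite{LDK}.

\medskip
\noindent\fbox{\parbox{0.96\textwidth}{
\textbf{Guess-and-round algorithm}

Take as input $\gamma$ and a budget $B\ge1$. For each $b\in\{0,1\}$, run the following search.
\begin{enumerate}
\item Start a list with the face $\{x\in\Poly:x_1=b\}$. Whenever a face enters the list, solve the linear program on it, and discard the face if it is empty.
\item Repeat $B$ times, or until the list is empty:
\begin{enumerate}
\item[(a)] Remove from the list the face $G$ whose optimal vertex $z$ is most likely.
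\item[(b)] Round $z$ and run the decoder of Theorem~\ref{thm:errors}(b), stopping it at its time bound. If it returns a codeword, record it.
\item[(c)] If $z$ is integral, end this search. Otherwise choose a bit $i$, and add $G\cap\{x_i=0\}$ and $G\cap\{x_i=1\}$ to the list.
\end{enumerate}
\end{enumerate}
Output the most likely codeword recorded by the two searches.
}}
\medskip

\noindent\textbf{Remarks:}
\begin{enumerate}
\item[(a)] There are two rules for choosing $i$. The \emph{deterministic rule} takes any fractional coordinate of $z$. The \emph{randomized rule} draws one uniformly random permutation $\pi$ of the bits in advance. It splits a face of depth $j$, meaning one produced by $j$ splits, on the bit $\pi(j+1)$.
\item[(b)] The algorithm solves at most $4B+2$ linear programs. Unlike a completed branch-and-bound search, it does not in general certify that its output is the ML codeword.
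\end{enumerate}

\subsection{Analysis}

Let $M$ be the number of pseudocodewords $y$ such that
\begin{enumerate}
\item[(i)] $y$ is more likely than $\xml$;
\item[(ii)] some defining inequality of $\Poly$ is tight at both $y$ and $\xml$;
\item[(iii)] $|y_i-\xml_i|\ge1/2$ for more than $\eps n$ indices $i$.
\end{enumerate}
Conditions (i) and (ii) alone define the count $M_0$ of~\cite{DGW}. Condition (iii) excludes every $y$ for which the vector $(|y_i-\xml_i|)_i$ has weight at most $\eps n/2$.

\begin{theorem}\label{thm:main}
For every $(\alpha,\delta)$-expander code with $\delta>1/2$ and every $\gamma$, the following hold.
\begin{enumerate}
\item[(a)] With the deterministic rule, the algorithm outputs $\xml$ whenever $B>M$.
\item[(b)] With the randomized rule, it outputs $\xml$ with probability at least $1-3M^\theta/(\alpha B)$, where $\theta<1$ is given by~\eqref{eq:theta}.
\end{enumerate}
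In particular, $\xml$ is found in polynomial time whenever $M$ is polynomially bounded, however large $M_0$ may be.
\end{theorem}

\bp Consider the search with $b=\xml_1$, run without a budget. Let $Z$ be the number of iterations before the first one that records $\xml$. The algorithm succeeds if $B>Z$.

At the start of each of these iterations, the faces on the list are pairwise disjoint and one of them contains $\xml$. The selected point $z$ is a vertex of $\Poly$ and is at least as likely as $\xml$. If $z$ failed (iii), its rounding would be within distance $\eps n$ of $\xml$, and Theorem~\ref{thm:errors} would record $\xml$. So $z$ satisfies (iii). In particular $z\ne\xml$, so $z$ satisfies (i) and is fractional. It satisfies (ii) because $z_1=\xml_1$. Thus each of the first $Z$ iterations selects a pseudocodeword counted by $M$.

Under the deterministic rule, $z$ lies in neither of the two new faces, so it is never selected again. Hence $Z\le M$, which proves (a).

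Under the randomized rule, there are at most $2^j$ faces of depth $j$. They are pairwise disjoint, and their points are integral on $\pi(1),\dots,\pi(j)$. The set of pseudocodewords counted by $M$ does not depend on $\pi$. By Lemma~\ref{lem:supp}, each of them is integral on these $j$ bits with probability at most $(1-\alpha)^j$. Therefore
\[
\mathbb E Z\le\sum_{j\ge0}\min\{2^j,\ (1-\alpha)^jM\}.
\]
This is zero if $M=0$. Otherwise, both arguments of the minimum equal $M^\theta$ at $j=\theta\log_2M$. Summing a geometric series on each side of this point gives
\[
\mathbb EZ\le(2+1/\alpha)M^\theta\le3M^\theta/\alpha .
\]
Markov's inequality proves (b). \ep

The next result separates $M$ from $M_0$ on the AWGN channel. Suppose that the all-zeroes word is sent. After scaling, $\gamma_i=-1+\nu\xi_i$, where the $\xi_i$ are independent standard Gaussians.

\begin{corollary}\label{cor:awgn}
Suppose in addition that the design rate is at least $R$, and fix $0<\nu^2<\eps/2$. Let $k=\lfloor n^{\beta/2}\rfloor$.
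\begin{enumerate}
\item[(a)] With probability $1-e^{-\Omega(n)}$, we have $\xml=0$ and $M=0$. The algorithm then succeeds with $B=1$.
\item[(b)] With probability at least $\exp(-O(n^{1-\beta/2}\log^2n))$, we have $\xml=0$ and $M=0$, but $M_0\ge(1-\alpha)^{-k}$, and $0$ is not optimal on any face obtained by making at most $k/d_c$ inequalities tight.
\end{enumerate}
\end{corollary}

Thus the facet-guessing and bit-guessing algorithms of~\cite{DGW} have no error exponent on this channel, even if their guesses are chosen after seeing $\gamma$.

\medskip
\bp By the chi-square tail bound, $\nu^2\|\xi\|_2^2<\eps n/2$ with probability $1-e^{-\Omega(n)}$. In that case, every $y\in[0,1]^n$ with $\|y\|_1\ge\eps n/2$ satisfies
\[
\ip\gamma y\le-\|y\|_1+\nu\|\xi\|_2\sqrt{\|y\|_1}<0 .
\]
This covers all nonzero codewords, by Lemma~\ref{lem:supp}, so $\xml=0$. It then covers all $y$ satisfying (iii), which proves (a).

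For (b), note that there are at most $(n+1)^k$ sets $T$ of size at most $k$. By Lemma~\ref{lem:good}, random sampling and a union bound, some set $Y$ of $O(k\log n)$ bits contains a good bit for each of them. Put $L=1+2\nu\sqrt{\ln n}$, and consider the event
\[
\gamma_i\ge-L\ \text{ for all }i\notin Y,\qquad\gamma_i>L\sqrt W\ \text{ for all }i\in Y.
\]
Its probability is at least $\frac12\exp(-O(|Y|L^2W))=\exp(-O(n^{1-\beta/2}\log^2n))$. This remains true after we intersect it with the event in (a).

On this event, given $T$, choose a good bit $r\in Y$ and a corresponding vector $\omega$. Then $\ip\gamma\omega\ge\gamma_r-L\|\omega\|_1>0$. Hence some neighbor $y$ of $0$ vanishes on $T$ and is more likely than $0$. It satisfies (ii) whenever $T$ is nonempty, so Lemmas~\ref{lem:supp} and~\ref{lem:hit} give $M_0\ge(1-\alpha)^{-k}$.

Finally, at most $k/d_c$ inequalities involve a set $T$ of at most $k$ bits. If they are tight at $0$, then they are tight at the corresponding $y$, so $0$ is not optimal on their face. \ep

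\section{Limits of the theoretical guarantees}\label{sec:hard}

We now show that no algorithm does qualitatively better than Theorem~\ref{thm:main}. The randomized exponential time hypothesis (ETH) asserts that, for some $c>0$, no bounded-error algorithm decides 3-SAT on $v$ variables in time $2^{cv}$. By the sparsification lemma~\cite{IPZ}, the same then holds, for a smaller $c$, with $v$ the number of clauses.

\begin{theorem}\label{thm:hard}
\begin{enumerate}
\item[(a)] Fix $\delta<1/2$ and $\alpha,\eps\in(0,1)$, and define $M$ using this $\eps$. For suitable $d_v,d_c$, finding the ML codeword of an $(\alpha,\delta)$-expander code is NP-hard even when $M=0$.
\item[(b)] Assume randomized ETH. There are $d_v,d_c,\alpha$ and $\delta>1/2$ with the following property. If $\log f(n)/\log n\to\infty$, then no bounded-error polynomial-time algorithm finds the ML codeword for all $(\alpha,\delta)$-expander codes and all $\gamma$ with $M\le f(n)$.
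\end{enumerate}
\end{theorem}

\bp Take a 3-CNF formula. For each clause, introduce new variables for the parities of the pairs and of the triple of its variables, and define each by a parity check of degree at most four. We obtain $\ell$ variables and at most $\ell$ \emph{formula checks}, where $\ell$ is linear in the number of clauses. Every Boolean function of three variables is an affine combination of their parities. So the number of satisfied clauses is an affine function of the $\ell$ variables.

Arrange $n=wh$ bits in an array with $w\ge\ell$ columns and $h\ge\ell$ rows, and assign the variables to distinct columns. Take a connected $d$-regular graph on the rows. In every column, place a check of degree two on each edge of this graph. These \emph{column checks} make every point of $\Poly$ constant on columns. Impose the $q$th formula check in row $q$, so that each bit meets at most one formula check. Let $\gamma$ be supported on the first row, where it carries the linear part of the affine function.

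(a) Choose an even $d$ with $d/(2d+2)\ge\delta$, and use a circulant graph on $h=\ell+d$ rows. Every set $S$ of bits meets at least $d|S|/2$ column checks, so the graph is an $(\alpha,\delta)$-expander with $d_v=d+1$ and $d_c=4$.

Let $w=\lceil\ell/\eps\rceil$. Give each unassigned column a negative coefficient whose magnitude exceeds the $\ell_1$ norm of the formula coefficients. These columns are integral at every vertex, and they vanish at every vertex that is at least as likely as $0$. So any vertex more likely than $\xml$ differs from it in at most $\ell h\le\eps n$ places, and $M=0$. The codeword $\xml$ maximizes the number of satisfied clauses.

(b) We use two known facts. For an absolute constant $\alpha_1>0$, a random $(8,16)$-regular bipartite graph is an $(\alpha_1,3/4)$-expander with probability $1-o(1)$~\cite[Chapter 8]{RU}. For all large $h$, a $1000$-regular graph on $h$ vertices with second eigenvalue at most $100$ can be constructed in time polynomial in $h$~\cite{Alon}.

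Use the second graph for the column checks. Let $w=2\ell$, and add to every row a copy of one fixed $(8,16)$-regular $(\alpha_1,3/4)$-expander on $w$ bits. Its code has dimension at least $\ell$. Assign the variables to $\ell$ columns of an information set, so that every assignment of them extends to a word of this code. Again $\xml$ maximizes the number of satisfied clauses. The degrees are at most $d_v=1009$ and $d_c=16$.

To verify expansion, let $|S|\le\alpha_1n/60$. Call a column \emph{dense} if it contains more than $h/10$ bits of $S$, and a row \emph{dense} if it contains more than $\alpha_1w$.
\begin{itemize}
\item In any column, $S$ meets at least $500$ column checks per bit.
\item In a column that is not dense, the $u$ bits of $S$ span at most $\frac12(1000u/h+100)u\le100u$ edges, by the expander mixing lemma. So they meet at least $900$ column checks per bit.
\item In a row that is not dense, $S$ meets at least $6$ row checks per bit.
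\end{itemize}
Each bit of $S$ therefore contributes at least $506$ to $|N(S)|$, unless both its row and its column are dense, in which case it contributes at least $500$. The number of these exceptional bits is at most
\[
\frac{10|S|}h\cdot\frac{|S|}{\alpha_1w}\le\frac{|S|}6 .
\]
Hence $|N(S)|\ge505|S|$, and we may take $\alpha=\alpha_1/60$ and $\delta=505/1009>1/2$.

Since all rows of a point of $\Poly$ are equal, $\Poly$ is affinely isomorphic to a polytope defined by $O(\ell)$ inequalities. It therefore has at most $2^{C\ell}$ vertices, for an absolute constant $C$. Given $\zeta>0$, take $h=\lceil2^{\zeta\ell}\rceil$. For large $\ell$,
\[
M\le2^{C\ell}\le n^{C/\zeta}\le f(n).
\]
A polynomial-time algorithm as in the statement would then decide the formula in time $2^{O(\zeta\ell)}$, with an implied constant independent of $\zeta$. Since $\zeta$ is arbitrary, this contradicts ETH. \ep

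\section{Conclusions}\label{sec:concl}

For codes with expansion above one half, a pseudocodeword close to the ML codeword is no obstacle to finding it, because rounding and error correction lead from the one to the other. This matters because, at positive design rate, exponentially many pseudocodewords of sublinear weight surround each codeword. Among the distant pseudocodewords, polynomially many can be overcome in polynomial time, and under ETH no more than that can be in the worst case.

Several questions remain open. Theorems~\ref{thm:main} and~\ref{thm:hard} do not decide the case $\delta=1/2$, nor do they determine the best exponent $\theta$. The radius~\eqref{eq:eps} loses a growing power of $d_c$ as $\delta d_0$ approaches one, and we do not know whether this loss is necessary. Finally, the hard instances of Theorem~\ref{thm:hard} are irregular and have low rate. It is possible that, for random regular codes, a polynomial-time decoder tolerates super-polynomially many distant pseudocodewords.

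\begin{thebibliography}{99}

\bibitem{FWK} J.~Feldman, M.~J. Wainwright, and D.~R. Karger, ``Using linear programming to decode binary linear codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~51, pp. 954--972, 2005.

\bibitem{DGW} A.~G. Dimakis, A.~A. Gohari, and M.~J. Wainwright, ``Guessing facets: Polytope structure and improved LP decoding,'' arXiv:0709.3915, 2007.

\bibitem{DYW} S.~C. Draper, J.~S. Yedidia, and Y.~Wang, ``ML decoding via mixed-integer adaptive linear programming,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2007.

\bibitem{LDK} E.~M. Lindgren, A.~G. Dimakis, and A.~Klivans, ``Exact MAP inference by avoiding fractional vertices,'' in \emph{Proc. ICML}, 2017; arXiv:1703.02689.

\bibitem{KV} R.~Koetter and P.~O. Vontobel, ``Graph-covers and iterative decoding of finite length codes,'' in \emph{Proc. 3rd Int. Symp. Turbo Codes}, 2003.

\bibitem{VK} P.~O. Vontobel and R.~Koetter, ``Graph-cover decoding and finite-length analysis of message-passing iterative decoding of LDPC codes,'' arXiv:cs/0512078, 2005.

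\bibitem{FKV} J.~Feldman, R.~Koetter, and P.~O. Vontobel, ``The benefit of thresholding in LP decoding of LDPC codes,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2005, pp. 307--311.

\bibitem{SS} M.~Sipser and D.~Spielman, ``Expander codes,'' \emph{IEEE Trans. Inf. Theory}, vol.~42, pp. 1710--1722, 1996.

\bibitem{FMSSW} J.~Feldman, T.~Malkin, R.~A. Servedio, C.~Stein, and M.~J. Wainwright, ``LP decoding corrects a constant fraction of errors,'' \emph{IEEE Trans. Inf. Theory}, vol.~53, pp. 82--89, 2007.

\bibitem{VidLP} M.~Viderman, ``LP decoding of expander codes: a simpler proof,'' arXiv:1206.2568, 2012.

\bibitem{VidLin} M.~Viderman, ``Linear-time decoding of regular expander codes,'' \emph{ACM Trans. Comput. Theory}, vol.~5, 2013.

\bibitem{COSS} K.~Cheng, M.~Ouyang, C.~Shangguan, and Y.~Shen, ``When can an expander code correct $\Omega(n)$ errors in $O(n)$ time?'' arXiv:2312.16087.

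\bibitem{ZG} Z.~Zhou and Z.~Guo, ``Improved decoding of Tanner codes,'' arXiv:2501.12293, 2025.

\bibitem{BGIKS} R.~Berinde, A.~C. Gilbert, P.~Indyk, H.~Karloff, and M.~J. Strauss, ``Combining geometry and combinatorics: A unified approach to sparse signal recovery,'' in \emph{Proc. Allerton Conf.}, 2008.

\bibitem{GLR} V.~Guruswami, J.~R. Lee, and A.~Razborov, ``Almost Euclidean subspaces of $\ell_1^N$ via expander codes,'' \emph{Combinatorica}, vol.~30, 2010.

\bibitem{BT} A.~Beck and M.~Teboulle, ``A fast iterative shrinkage-thresholding algorithm for linear inverse problems,'' \emph{SIAM J. Imaging Sci.}, vol.~2, pp. 183--202, 2009.

\bibitem{BLS} C.~Bordenave, M.~Lelarge, and J.~Salez, ``Matchings on infinite graphs,'' \emph{Probab. Theory Related Fields}, vol.~157, 2013.

\bibitem{IPZ} R.~Impagliazzo, R.~Paturi, and F.~Zane, ``Which problems have strongly exponential complexity?'' \emph{J. Comput. Syst. Sci.}, vol.~63, pp. 512--530, 2001.

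\bibitem{RU} T.~Richardson and R.~Urbanke, \emph{Modern Coding Theory}. Cambridge University Press, 2008.

\bibitem{Alon} N.~Alon, ``Explicit expanders of every degree and size,'' \emph{Combinatorica}, vol.~41, 2021.

\end{thebibliography}

\end{document}
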